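\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Qp}{\overline{\mathbf{Q}}_p}
\newcommand{\Fp}{\overline{\mathbf{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
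\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ur}{\operatorname{ur}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}

\title{Level-raising congruences for arbitrary discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi$ be a regular algebraic sum of two conjugate self-dual cuspidal representations, both square-integrable at a split place $w_0\nmid p$ of a CM field $F$ with $[F^+:\bQ]$ even. Under a local condition at $w_0$, we construct a cuspidal representation congruent to $\pi$ modulo $p$ whose component at $w_0$ lies in a prescribed inertial class of discrete series. The prime $p$ is arbitrary, $\pi$ need not be ordinary, and nothing is assumed about the residual image. In many cases the level at $p$ is also preserved.
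\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\textbf{Context.} Fix a prime $p$, an isomorphism $\iota:\Qp\to\bC$, a CM field $F$, and a place $w_0\nmid p$ of $F$ which is split over a place $v_0$ of $F^+$. Call two regular algebraic automorphic representations of $\GL_n(\bA_F)$ \emph{congruent} if their semisimple residual Galois representations agree. The level-raising problem, first studied by Ribet \cite{Rib}, asks which local components at $w_0$ occur in a given congruence class. When the residual image is large, it can be attacked with automorphy lifting theorems \cite{BLGGT}. We study the residually reducible case, which is the one needed in the approach of \cite{CT} to symmetric power functoriality.

Throughout, $n=n_1+n_2$, and $\pi_1,\pi_2$ are cuspidal, conjugate self-dual automorphic representations of $\GL_{n_1}(\bA_F)$, $\GL_{n_2}(\bA_F)$. We assume that $\pi=\pi_1\boxplus\pi_2$ is regular algebraic and that $\pi_{1,w_0},\pi_{2,w_0}$ are discrete series. We put $\rho_i=r_\iota(\pi_i|\cdot|^{(n_i-n)/2})$ and $\rho=\rho_1\oplus\rho_2$.

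The closest earlier result is due to Thorne \cite[Theorem 1]{Tho22}. It produces a cuspidal, $\iota$-ordinary representation which is congruent to $\pi$ and is an unramified twist of $\St_n$ at $w_0$. Its hypotheses are the following.
\begin{itemize}
\item[(a)] The $\pi_{i,w_0}$ are unramified twists of Steinberg representations, and satisfy a level-raising congruence.
\item[(b)] $\pi$ is $\iota$-ordinary.
\item[(c)] $\rhobar$ is generic at an auxiliary place, in the sense needed for the vanishing theorems of \cite{Boy19,CS}.
\item[(d)] $F/F^+$ is unramified and $p$ splits in an imaginary quadratic subfield of $F$. The weights are parallel, and the ramification of $\pi$ is restricted.
\end{itemize}
The earlier paper \cite{Tho14}, and Yang's work \cite{Yan} on Ihara's lemma, do not need ordinarity but require $p$ to be banal at $w_0$. Some particular ramified components are obtained in \cite{AT,NT}.

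\textbf{Results.} Let $\delta$ be an integral discrete series representation of a general linear group over $F_{w_0}$. We write $\rbar(\delta)$ for the semisimplified reduction of the Weil group representation underlying $\rec(\delta)$, and call $\delta$ \emph{periodic} if $\rbar(\delta)\otimes|\cdot|\cong\rbar(\delta)$. We say that two discrete series $\delta_1,\delta_2$ are \emph{linked modulo $p$} if $\delta_1\chi\times\delta_2$ has a discrete series subquotient for some unramified character $\chi$ with trivial reduction. For Steinberg representations this is the congruence in (a), up to the order of the two factors.

\begin{introthm}\label{thmA}
Suppose that $[F^+:\bQ]$ is even. Let $\delta$ be any integral discrete series representation of $\GL_n(F_{w_0})$ such that
\begin{equation}\label{eqn_nec}
\rbar(\delta)\cong\rbar(\pi_{1,w_0})\oplus\rbar(\pi_{2,w_0}).
\end{equation}
If exactly one of $\pi_{1,w_0},\pi_{2,w_0}$ is periodic, suppose also that they are linked modulo $p$. Then $\pi$ is congruent to a RACSDC automorphic representation $\Pi$ of the same weight such that $\Pi_{w_0}$ is an unramified twist of $\delta$.

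Moreover, let $\cR$ consist of $v_0$, the $p$-adic places of $F^+$, and the places at which $F$ or $\pi$ ramifies. Then $\Pi$ is unramified outside $\cR$ and one further place of $F^+$. The further place is not needed if some $p$-adic place of $F^+$ splits in $F$.
\end{introthm}

By local-global compatibility, $\Pi_{w_0}$ has to satisfy \eqref{eqn_nec}. So the theorem determines exactly which inertial classes of discrete series occur in the congruence class of $\pi$. Supercuspidal representations of any depth are allowed, both for $\delta$ and for the $\pi_{i,w_0}$. The linking hypothesis is vacuous if $q_{w_0}\equiv1\bmod p$ or if $p$ is banal, and it cannot be omitted in general (Remark \ref{rmk_counter}). Hypotheses (b) and (c) have disappeared. All that remains of (d) is the parity of $[F^+:\bQ]$, which is automatically even when $F/F^+$ is unramified.

Theorem \ref{thmA} does not control the level at $p$. Our second theorem addresses this, over any CM field.

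\begin{introthm}\label{thmB}
Let $G$ be the unitary group of a totally definite hermitian space over $F$, and let $\sigma$ be an automorphic representation of $G(\bA_{F^+})$ with base change $\pi$. Suppose that $\pi_{1,w_0},\pi_{2,w_0}$ are linked modulo $p$, and let $\delta$ be the resulting discrete series. Let $K=\prod_{v\ne v_0}K_v$ be a small level subgroup (see \S\ref{sec_unitary}) with $\sigma^K\neq0$.

In each case below there is an automorphic representation $\sigma'$ of $G(\bA_{F^+})$ with the following properties. It has the same weight as $\sigma$. Its base change $\Pi$ is cuspidal and congruent to $\pi$, and $\Pi_{w_0}$ is an unramified twist of $\delta$. Finally, $(\sigma'_v)^{K_v}\ne0$ for all finite $v\notin Q\cup\{v_0\}$.
\begin{enumerate}
\item The integers $n_1,n_2$ are odd. Here $Q$ consists of two places, which can be chosen outside any given finite set.
\item For some $g\in G_{F(\zeta_p)}$, the matrices $\rhobar_1(g),\rhobar_2(g)$ have no common eigenvalue. Here $Q$ consists of one such place. We can take $Q=\emptyset$ if the weight is regular, or if $\rhobar$ has no non-zero summand of the form $\rbar\oplus\rbar\epsilon$.
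\item All $p$-adic places of $F^+$ split in $F$, and $\pi$ is $\iota$-ordinary. Here $Q$ is the set of $p$-adic places, and $\Pi$ is $\iota$-ordinary.
\end{enumerate}
\end{introthm}

For example, in cases (1) and (2), if $K$ is hyperspecial above $p$ then $r_\iota(\Pi)$ is crystalline, with the same Hodge--Tate weights as $\rho$. Case (3) and Lemma \ref{lem_descent} together contain \cite[Theorem 1]{Tho22}.

We take two ideas from \cite{Tho22}. The first is to twist $\pi_1$ until the level-raising congruence becomes an equality in characteristic $0$. The second is to detect discrete series using a Shimura variety uniformized at $w_0$. We add three things.

First, we prove that a sufficiently deep congruence raises the level, where the depth required does not depend on the level or the weight (Theorem \ref{thm_uniform}). Locally, this uses two of the representations in the cohomology of the Drinfeld tower. Globally, it uses a single Hecke operator which kills the cohomology outside the middle degree. A statement of that shape was proved for $U(n,n)$ by A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}. We prove the case we need directly, using affineness as in \cite{Boy19}.

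Second, we give three ways to produce deep congruences. One is Hida theory for a parabolic subgroup. Another is to twist by characters ramified at a Taylor--Wiles place instead of at $p$. Both rest on a bound for the number of generators of a Hecke module. When no such bound is available, we take the trace, over a group ring, of an operator for which the stable forms cancel. This exploits the instability discovered by Labesse and Langlands \cite{LL}.

Third, we use Euler characteristics to move between congruent discrete series.

Some questions are left open. We do not prove Theorem \ref{thmA} when $[F^+:\bQ]$ is odd. We do not preserve the level at $p$ outside cases (1) and (2) of Theorem \ref{thmB}. We do not treat cuspidal $\pi$ whose component at $w_0$ is not a discrete series.

We use the endoscopic classification for unitary groups, in the form of Theorem \ref{thm_class}. Its last outstanding inputs are supplied by the preprints \cite{AGIKMS,HD}.

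\textbf{Notation.} Our conventions for $r_\iota$, $\rec$, weights and class field theory are those of \cite{Tho22}. In particular $\Frob$ is geometric, $\epsilon$ is the cyclotomic character, and RACSDC means regular algebraic, conjugate self-dual, cuspidal. A weight is \emph{regular} if all its components are strictly decreasing. We use $\iota$ to pass between smooth representations over $\bC$ and over $\Qp$. ``Discrete series'' means irreducible and essentially square-integrable.

We write $\times$ for normalised induction, $r_P$ for the normalised Jacquet functor, and $\nu=|\det|$. The character $\ur(x)$ is $g\mapsto x^{\ord\det g}$. The notation $x\equiv1$ means $x\in1+\m_{\overline{\bZ}_p}$. We work over a finite extension $E/\bQ_p$, with integers $\cO$ and uniformizer $\varpi$. In each argument $E$ is taken large enough for the finitely many data fixed at the outset.

\section{The elliptic representations}\label{sec_local}

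In this section $n\ge1$ is arbitrary. Put $L=F_{w_0}$, with uniformizer $\varpi_L$ and residue field of order $q$. Let $\sG=\GL_n(L)$ and $\sG^0=\ker\nu$. Representations are smooth, with coefficients in $\Qp$ unless we say otherwise.

Fix a discrete series $\delta$ of $\sG$. It is the unique generic subquotient $\St_m(\varsigma)$ of a product $\varsigma\times\varsigma\nu\times\dots\times\varsigma\nu^{m-1}$ with $\varsigma$ supercuspidal. The irreducible subquotients of such products are called \emph{elliptic}. We need the following facts from \cite{Zel} and \cite[\S2]{Dat07}.
\begin{itemize}
\item The subquotients can be labelled $\delta_I$, for $I\subset\{1,\dots,m-1\}$, so that $\delta_\emptyset=\delta$ and the constituents of $\St_i(\varsigma)\times\St_{m-i}(\varsigma\nu^i)$ are $\delta$ and $\delta_{\{i\}}$.
\item In the category with fixed central character, $\Ext^a(\delta_I,\delta_J)$ is a line if $a$ is the size $|I\triangle J|$ of the symmetric difference, and is zero otherwise.
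\end{itemize}
By the Hochschild--Serre sequence for $\varpi_L^{\bZ}$, the least $a$ with $\Ext^a_{\sG}(\delta_I,\delta_J)\ne0$ is also $|I\triangle J|$. We put $\zeta=\delta_{\{1,\dots,m-1\}}$.

Let $\fs$ be the Bernstein block of $\delta$, and let $f$ be the number of unramified characters fixing $\varsigma$. The centre of the block is $\fZ_\fs=\Qp[X_1^{\pm1},\dots,X_m^{\pm1}]^{S_m}$, where $X_i=x_i^f$ on the supercuspidal support $\{\varsigma\ur(x_i)\}$. Fix a principal congruence subgroup $U\subset\sG$ such that $V\mapsto V^U$ identifies $\fs$ with the category of modules over a finite $\fZ_\fs$-algebra $\mathcal H_\fs$. Let $\cI$ be the ideal of the Hecke algebra of $\sG$ which annihilates all the products of at most two discrete series that lie in $\fs$.

\begin{proposition}\label{prop_local}
Let $H$ be a representation of $\sG$, not necessarily admissible, which is killed by $\cI$. Suppose that $\Ext^*_\sG(\delta,H)=\Ext^*_\sG(\zeta,H)=0$. Then $H[\n_\delta]=0$, where $\n_\delta\subset\fZ_\fs$ is the maximal ideal of $\delta$.
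\end{proposition}
\begin{proof}
Let $\mathcal V$ be the direct sum of the $U$-invariants in the universal unramified families of the products defining $\cI$. It is finite over $\fZ_\fs$, so the image of $\mathcal H_\fs$ in $\End\mathcal V$ embeds in a finite power of $\mathcal V$. A simple $\mathcal H_\fs$-module killed by $\cI$ and $\n_\delta$ is therefore a subquotient of $\mathcal V$. By the Artin--Rees lemma it is a subquotient of some $\mathcal V/\n_\delta^j\mathcal V$, and hence of a fibre of one of the families. So it corresponds to a $\delta_I$ with $|I|\le1$.

Let $\mathcal C$ be the category of representations killed by $\cI$ and $\n_\delta$. Since $\mathcal H_\fs/\n_\delta$ is finite-dimensional, every object of $\mathcal C$ has a finite filtration by direct sums of these $\delta_I$.

Let $\mathcal K$ be the Koszul complex of $H$ on a set of generators of $\n_\delta$, placed in degrees $\ge0$. Its cohomology lies in $\mathcal C$, and $H^0(\mathcal K)=H[\n_\delta]$. By hypothesis $R\Hom(\delta,\mathcal K)=R\Hom(\zeta,\mathcal K)=0$. In particular $\delta$ does not embed in $H[\n_\delta]$.

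Suppose $m\geq2$. Then $\Ext^a(\zeta,-)$ vanishes on $\mathcal C$ for $a<m-2$. So $\Ext^{m-2}(\zeta,-)$ is left exact on $\mathcal C$, and its value on $H[\n_\delta]$ is $H^{m-2}R\Hom(\zeta,\mathcal K)=0$. It is non-zero on each $\delta_{\{i\}}$, so these do not embed either. Thus $H[\n_\delta]$ has no irreducible subobject, and is zero.
\end{proof}

Suppose for the moment that $n\ge2$. Let $\mathcal M_a$ be Drinfeld's covering of principal level $a\ge1$ of $\Omega^{n-1}_L\times\bZ$, over a completed algebraic closure of $L$. Put $C_a=R\Gamma_c(\mathcal M_a,\cO)[2n-2]$. This is a complex of smooth $\cO[\sG]$-modules, compactly induced from $\sG^0$.

\begin{theorem}\label{thm_tower}
\begin{enumerate}
\item $C_a$ is represented by a bounded complex of finitely generated projective smooth $\cO[\sG]$-modules.
\item For $x\in\Qp^\times$, the cone of $\varpi_L-x$ on $C_a\otimes\Qp$ is a finite direct sum of shifts of elliptic representations. If $\varpi_L$ acts on $\delta$ by $x$ and $a$ is large, then $\delta$ and $\zeta$ are among them.
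\end{enumerate}
\end{theorem}
The first part is a case of \cite[Theorem IX.3.1]{FS}. For $x=1$, the second is Boyer's description of the cohomology \cite{Boy09} together with Dat's splitting of the complex; both are stated for the Drinfeld tower in \cite[\S4]{Dat07}. The general case follows by an unramified twist.

We fix such an $a$ and write $C=C_a$. The theorem has two consequences:
\begin{gather}
\Ext_\sG^*(C,H)=0\ \Longrightarrow\ \Ext_\sG^*(\delta,H)=\Ext_\sG^*(\zeta,H)=0,\label{eqn_C1}\\
\Ext_\sG^*(C,\tau)=0\ \text{ if $\tau$ is irreducible, generic and not a discrete series.}\label{eqn_C2}
\end{gather}
For the second, let $\varpi_L$ act on $\tau$ by $x$. As $\tau$ is not elliptic, $\varpi_L-x$ acts bijectively on these groups. It also acts by zero.

We turn to reduction modulo $p$, again for $n\ge1$. Call an admissible $\cO[\sG]$-module $A$ \emph{good} if it has two properties. First, $A\otimes\Qp$ is a direct sum of irreducible generic representations. Second, $A^{P'}$ is projective over $\cO[P/P']$ whenever $P'\triangleleft P$ are compact open subgroups. Let $\mu(\delta,A)$ be the number of summands of $A\otimes\Qp$ which are unramified twists of $\delta$.

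\begin{proposition}\label{prop_EP}
Let $A$ be good.
\begin{enumerate}
\item If $\delta,\delta'$ are integral, $\rbar(\delta)\cong\rbar(\delta')$ and $\mu(\delta,A)>0$, then $\mu(\delta',A)>0$.
\item Let a cyclic $p$-group $D$ act on $A$, commuting with $\sG$, so that each $A^{P'}$ is free over $\cO[D]$. If $A^D$ is good, then $\mu(\delta,A)=|D|\,\mu(\delta,A^D)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $V$ of finite length and $\tau$ admissible, the resolutions of \cite{SS} give
\[
\chi(V,\tau):=\sum_i(-1)^i\dim\Ext^i_{\sG^0}(V,\tau)=\sum_{\mathcal F}(-1)^{\dim\mathcal F}\dim\Hom_{P_{\mathcal F}}(V^{U_{\mathcal F}},\tau).
\]
Here $\mathcal F$ runs over the faces of a chamber, $P_{\mathcal F}$ is the parahoric subgroup, and $U_{\mathcal F}$ is a sufficiently deep congruence subgroup. By the Plancherel formula,
\[
d(V):=\sum_{\mathcal F}(-1)^{\dim\mathcal F}\frac{\dim V^{U_{\mathcal F}}}{\operatorname{vol}P_{\mathcal F}}=\int\chi(V,\tau)\,d\tau.
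\]

For irreducible $V$ and $\tau$, the group $\Ext^i_{\sG^0}(V,\tau)$ is the sum of the Ext groups, with fixed central character, from $V$ to the twists $\tau\ur(x)$ of that central character. So for irreducible generic $\tau$, the number $\chi(\delta,\tau)$ is a positive constant if $\tau$ is an unramified twist of $\delta$, and is zero otherwise. Writing $\chi(V,A)=\chi(V,A\otimes\Qp)$, we see that $\chi(\delta,A)$ is a fixed positive multiple of $\mu(\delta,A)$, and that $d(\delta)>0$.

If $V$ is properly induced, then $\chi(V,\tau)=0$ for all irreducible $\tau$. Indeed, an unramified twist of the inducing datum does not change the restrictions $V|_{P_{\mathcal F}}$, and a general twist has no supercuspidal support in common with any $\tau\ur(x)$.

The character of a projective module vanishes on $p$-singular elements. Hence $\chi(V,A)$ depends only on the Brauer characters of $V^{U_{\mathcal F}}$ and $A^{U_{\mathcal F}}$. This gives (2), because $A^{U_{\mathcal F}}/\varpi$ is filtered by $|D|$ copies of $(A^D)^{U_{\mathcal F}}/\varpi$.

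For (1) we use two facts. The constituents of the reduction of $\delta$ have a common supercuspidal support, which is determined by $\rbar(\delta)$ \cite[Theorem 1.6]{Vig}. The Grothendieck group of $\Fp$-representations with this support is spanned by the products $Z(\mathbf a_1)\times\dots\times Z(\mathbf a_j)$ attached to supercuspidal multisegments with this support, and each $Z(\mathbf a_i)$ lifts to characteristic $0$ (\cite[\S9]{MS}, \cite[\S2]{Dat12}).

The terms with $j=1$ are unramified twists of one representation. Let $Z$ be a lift of it, and let $b$ be the sum of the coefficients of these terms in the reduction of $\delta$. Then $\chi(\delta,A)=b\chi(Z,A)$ and $d(\delta)=b\,d(Z)$. So $\chi(\delta,A)/d(\delta)=\chi(Z,A)/d(Z)$, and the same holds for $\delta'$.
\end{proof}

\begin{lemma}\label{lem_link}
Let $\delta,\delta_1,\delta_2$ be integral discrete series with $\rbar(\delta)\cong\rbar(\delta_1)\oplus\rbar(\delta_2)$. Suppose that both or neither of $\delta_1,\delta_2$ is periodic. Then there are discrete series $\delta_i'$ with $\rbar(\delta'_i)\cong\rbar(\delta_i)$ and the following property: any unramified twists of $\delta_1',\delta_2'$ which still have these reductions are linked modulo $p$.
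\end{lemma}
\begin{proof}
Let $P=\ker(I_L\to\bZ_p(1))$. The three parameters restrict on $P$ to sums of conjugates of one irreducible representation $\vartheta$. By \cite[Lemma 2.4.11]{CHT}, $\vartheta$ has an integral extension $\widetilde\vartheta$ to its stabiliser $W_\vartheta$. Let $f_0$ be the residue degree of $W_\vartheta$, and let $o$ be the order of $q^{f_0}$ modulo $p$. Then $W_\vartheta/P\cong\bZ_p\rtimes\bZ$, where a generator acts by $q^{f_0}$. By Clifford theory, over $\Qp$ or $\Fp$, the map $\tau\mapsto\operatorname{Ind}(\widetilde\vartheta\otimes\tau)$ is a bijection from irreducible representations of $W_\vartheta/P$ to irreducible representations of $W_L$ containing $\vartheta$.

Over $\Fp$, each $\tau$ is a character of $\bZ$. We get representations $[x]$ for $x\in\Fp^\times$, with $[x]\otimes\ur(z)=[xz^{f_0}]$. Over $\Qp$, each $\tau$ lies over a character of $\bZ_p$ of some order $p^j$, and there are two cases.
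\begin{itemize}
\item If $j=0$, the reduction is $[x]$. The self-twists are the $\ur(z)$ with $z^{f_0}=1$.
\item If $j\ge1$, the reduction is a multiple of $\sum_{z^o=1}[xz]$. When $j=1$ the multiple is $1$, and the self-twists are the $\ur(z)$ with $z^{f_0o}=1$.
\end{itemize}
Every $x$ occurs in each case. It follows that $\rbar(\delta_i)=\sum_{l=0}^{b_i-1}[x_iq^{-f_0l}]$ for some $x_i,b_i$, and that $\delta_i$ is periodic exactly when $o\mid b_i$. The same holds for $\delta$, so $x_1/x_2$ is a power of $q^{f_0}$.

Suppose both are periodic. Choose a supercuspidal $\varsigma$ with $j=1$ whose reduction contains $[x_1]$. Put $\delta'_1=\St_{b_1/o}(\varsigma)$ and $\delta_2'=\St_{b_2/o}(\varsigma\nu^{b_1/o})$. If $\ur(z)$ preserves $\rbar(\delta'_i)$, then $z^{f_0o}\equiv1$.

Suppose neither is periodic. Then $\rbar(\delta_i)-\rbar(\delta_i)\nu=[x_i]-[x_i']$, where $x'_i=x_iq^{-f_0b_i}\ne x_i$. The sum of these two expressions is the corresponding expression for $\delta$, so some terms cancel. After exchanging the indices if necessary, $x_2=x_1'$. Choose $\varsigma$ with $j=0$ and reduction $[x_1]$. Put $\delta_1'=\St_{b_1}(\varsigma)$ and $\delta_2'=\St_{b_2}(\varsigma\nu^{b_1})$. If $\ur(z)$ preserves $\rbar(\delta'_i)$, then it fixes $[x_i]$, so $z^{f_0}\equiv1$.

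In both cases $\delta'_1\times\delta'_2$ has a discrete series subquotient, and each permitted twist is a self-twist times a character with trivial reduction.
\end{proof}

\section{The definite unitary group}\label{sec_unitary}

Let $G$ be the unitary group over $F^+$ of a totally definite hermitian space of dimension $n\ge1$. We regard it as a pure inner twist of the quasi-split group, and fix a Whittaker datum for the latter. At a split place $v=ww^c$ we identify $G(F_v^+)$ with $\GL_n(F_w)$, and write $\sigma_w$ for $\sigma_v$.

The next theorem collects what we need of the classification \cite{Mok,KMSW,CZ}; see also \cite{Lab}. The statements about Galois representations and temperedness use \cite{Car}. The last sentence of (4) uses the change of Whittaker datum in \cite{Kal}.

\begin{theorem}\label{thm_class}
\begin{enumerate}
\item An automorphic representation $\sigma$ of $G(\bA_{F^+})$ has a parameter $\boxplus_i\,\Pi_i[d_i]$, with each $\Pi_i$ cuspidal and conjugate self-dual. The parameter matches the infinitesimal character of $\sigma$, and matches $\sigma$ at the split places where $\sigma$ is unramified. It has a semisimple Galois representation $r_\iota(\sigma)$. If some $d_i>1$, then $r_\iota(\sigma)$ has a non-zero summand $r\oplus r\epsilon$, and the weight of $\sigma$ is not regular.

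If all $d_i=1$, we call $\sigma$ \emph{tempered} and call $\Pi=\boxplus_i\Pi_i$ its base change. Then $\Pi$ is tempered at every place, and satisfies local-global compatibility, including monodromy, at all $w\nmid p$.
\item Let $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_r$ be regular algebraic, with each $\Pi_i$ cuspidal and conjugate self-dual. At each place $v$ there is a finite tempered packet, depending only on $\Pi_v$. Its members $\sigma_v$ carry characters $\langle\cdot,\sigma_v\rangle$ of $\{\pm1\}^r$, depending only on the $\Pi_{i,v}$. The automorphic representations with base change $\Pi$ are the $\otimes'_v\sigma_v$ with $\prod_v\langle\cdot,\sigma_v\rangle=1$, each with multiplicity one. This product is always trivial on $(-1,\dots,-1)$. At a split place the packet is $\{\Pi_w\}$, with trivial character. Where the twist is trivial, the generic member has trivial character.
\item Let $v$ be finite and non-split. Call $\Pi_v$ \emph{discrete} if its parameter is a sum of distinct irreducible conjugate self-dual representations of sign $(-1)^{n-1}$. This holds if the packet contains a discrete series. When it holds, the packet consists of discrete series, and every character with the appropriate value on $(-1,\dots,-1)$ occurs.
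\item Let $v$ be inert and $K_v$ hyperspecial. A tempered packet has exactly one $K_v$-spherical member if its parameter is unramified, and none otherwise. If $n$ is even, there is a second conjugacy class of hyperspecial subgroups $K_v'$, and the characters of the two spherical members differ by $(\epsilon_i)\mapsto\prod_i\epsilon_i^{\operatorname{rank}\Pi_i}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem_descent}
Suppose that $[F^+:\bQ]$ is even. Let $\Pi$ be as in Theorem \ref{thm_class}(2), and assume one of the following.
\begin{enumerate}
\item $r=1$.
\item $r=2$, and $\Pi$ is discrete at some finite non-split place.
\item $r=2$, and the Hodge--Tate weights of the two summands are interlaced in the same way at all embeddings in some CM type $\Phi$.
\end{enumerate}
Then, for a suitable $G$, $\Pi$ is the base change of some $\sigma$ which has vectors fixed by a hyperspecial subgroup wherever $\Pi$ and $F/F^+$ are unramified.
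\end{lemma}
\begin{proof}
Start with the antidiagonal hermitian form. Making it positive definite at each real place changes the local discriminant by $(-1)^{\lfloor n/2\rfloor}$, at an even number of places. So there is a totally positive definite space which agrees with it at all finite places. Let $G$ be its unitary group.

Define the Whittaker datum using a totally imaginary element of $F$ with positive imaginary part at each embedding in $\Phi$ (any $\Phi$ in the first two cases). The data at the real places are then all isomorphic. At each finite place take the generic member of the packet. It is spherical for some hyperspecial subgroup if $\Pi$ and $F/F^+$ are unramified there.

This proves (1). In case (2), we can correct the product of the characters at the discrete place. In case (3), the character at a real place depends only on the interlacing. So the product consists of an even number of equal quadratic characters, and is trivial.
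\end{proof}

A compact open subgroup $K=\prod_{v\ne v_0}K_v\subset G(\bA_{F^+}^{\infty,v_0})$ is \emph{small} if all the groups $G(F^+)\cap gKg^{-1}$ are torsion-free. This can be arranged by shrinking one $K_v$. For $K$ small and $W$ an $\cO[K]$-module, let $\cA(K,W)$ be the space of functions $\varphi:G(F^+)\backslash G(\bA_{F^+}^\infty)\to W$ which are smooth at $v_0$ and satisfy $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K$. It is a smooth $\cO[\sG]$-module, and is exact in $W$.

By a \emph{lattice} we mean a $K$-stable $\cO$-lattice $W$ in $V_\lambda\otimes\tau$. Here $V_\lambda$ is the algebraic representation of weight $\lambda$, and $\tau$ is a finite-dimensional smooth representation of $\prod_{v|p}K_v$. The factor $\tau$ is trivial except in Proposition \ref{prop_modify}(3). The space $\cA(K,W)\otimes\Qp$ is the sum of the spaces $(\sigma^\infty\otimes\tau)^K$ over the automorphic $\sigma$ of weight $\lambda$. Since $K$ is small, $\cA(K',W)^{P'}$ is free over $\cO[K/K'\times P/P']$ for $K'\triangleleft K$ and $P'\triangleleft P$. We put
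\[
\cB(K,W)=\cA(K,W)\otimes E/\cO.
\]

Let $\fZ$ be the centre of the category of smooth $\cO[\sG]$-modules. The image of $\fZ\otimes\Qp$ in the usual Bernstein centre contains each factor $\fZ_\fs$ \cite{Hel}. Let
\[
\bT=\fZ[\,t_{g,i}:g\in G_F,\ 1\le i\le n\,]
\]
be the polynomial ring. We let $t_{g,i}$ act on the $\sigma$-part of $\cA(K,W)\otimes\Qp$ by $\tr\wedge^ir_\iota(\sigma)(g)$, and write $t(\sigma)$ for the eigenvalue of $t\in\bT$. At each finite level, the operator $t_{g,i}$ is continuous in $g$. It is an integral Hecke operator when $g$ is a Frobenius element at a good split place. By the Chebotarev density theorem, $\bT$ therefore preserves $\cA(K,W)$.

We now describe twisting. Let $T$ be the norm one torus of $F/F^+$, and let $T_v^c$ be the maximal compact subgroup of $T(F_v^+)$. Thus $T(F_v^+)=F_w^\times$ if $v=ww^c$, and $T(F_v^+)=T_v^c$ otherwise. A continuous homomorphism on $T(F^+)\backslash T(\bA_{F^+}^\infty)$ gives one on $G_F$, by class field theory and the map $z\mapsto z/z^c$. We call such homomorphisms \emph{anticyclotomic}.

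Suppose that $\sigma$ has base change $\pi_1\boxplus\pi_2$. Let $\psi_1,\psi_2$ be anticyclotomic characters of finite order which are trivial at all non-split places. By Theorem \ref{thm_class}(2), there is an automorphic representation $\sigma(\psi_1,\psi_2)$ with base change $\pi_1\psi_1\boxplus\pi_2\psi_2$ which agrees with $\sigma$ at all non-split places. At a split place where the $\psi_i$ are unramified, the two have isomorphic restrictions to any compact subgroup.

An element $z\in\fZ$ acts on $\pi_{1,w_0}\ur(x_1)\times\pi_{2,w_0}\ur(x_2)$ by a Laurent polynomial $z(x_1,x_2)$. Its coefficients lie in $\cO$, as one sees by inducing lattices. So for any $\cO$-algebra $R$ and any characters $\psi_i:G_F\to R^\times$ unramified at $w_0$, there is a homomorphism $e_{\psi_1,\psi_2}:\bT\to R$ given by
\[
t_{g,i}\mapsto\tr\wedge^i(\rho_1\psi_1\oplus\rho_2\psi_2)(g),\qquad z\mapsto z(\psi_1(\Frob_{w_0}),\psi_2(\Frob_{w_0})).
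\]
It gives the eigenvalues of $\sigma(\psi_1,\psi_2)$ whenever that representation is defined.

Finally, let $\ell\nmid pq$ be a prime which splits completely in $F$, and let $\fl\mid\ell$ be a place of $F$. Let $\Delta\in\bT$ be the element which expresses
\[
\prod_{i\ne j}(1-\ell x_i/x_j)
\]
in terms of the elementary symmetric functions of the eigenvalues $x_i$ of $\Frob_\fl$ and their inverses. A \emph{test element} for $\fs$ is a multiple $s\in\bT$ of $\Delta$ with the following property. If $\sigma$ is unramified above $\ell$ and $s(\sigma)\ne0$, then $\sigma$ is tempered, and $\sigma_{w_0}$ lies in $\fs$ and is a product of at most two discrete series.

\begin{lemma}\label{lem_test}
Suppose that $\pi_{w_0}$ lies in $\fs$. Let $\psi:G_F\to\cO^\times$ be anticyclotomic, and unramified at $w_0$ and at almost all places. For infinitely many $\ell$, there are a place $\fl$ and a test element $s=s_0\Delta$ such that $e_{\psi,1}(\Delta)\ne0$, and $e_{\psi_1,\psi_2}(s_0)$ is a non-zero element of $\cO$ independent of $\psi_1,\psi_2$.

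Similarly, if $\sigma$ is tempered and $\sigma_{w_0}\cong\delta$, then for infinitely many $\ell$ there is a test element with $s(\sigma)\ne0$.
\end{lemma}
\begin{proof}
We prove the first statement; the same argument, with $r_\iota(\sigma)$ in place of $\rho$, gives the second.

Take a place of $F$ which is inert over $F^+$ and at which $\psi$ and $\rho$ are unramified. Let $g$ be a positive power of its Frobenius which fixes the Galois closure $\widetilde F$ of $F/\bQ$. Then $\psi(g)=1$. By temperedness, no two eigenvalues of $\rho(g)$ have ratio $\epsilon(g)$. This condition on the eigenvalues of $\rho_1\psi\oplus\rho_2$ is open in $g$. So the Chebotarev density theorem for $\widetilde F$ gives infinitely many $\fl$ with $e_{\psi,1}(\Delta)\ne0$. By Theorem \ref{thm_class}(1), $\Delta$ vanishes on every non-tempered $\sigma$ unramified above $\ell$.

Choose $t\in I_L$ which acts trivially on $\rec(\varsigma)$ and has non-zero image in $\bZ_p(1)$. Suppose that $\sigma$ is tempered and $\sigma_{w_0}\in\fs$ is a product of $j$ discrete series. Then $r_\iota(\sigma)(t)-1$ has rank $n-jn/m$. Let $b$ be the rank of $\rho(t)-1$.

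Let $J$ be the normal subgroup of $G_F$ generated by $I_L$. By Clifford's theorem, $\rho(E[J])$ is a semisimple algebra. So there is $x\in E[J]$ such that $\rho(x(t-1))$ is an idempotent of rank $b$. By Newton's identities, the function $r\mapsto\tr\wedge^br(x(t-1))$ is a polynomial in the traces of elements of $J$. It vanishes on $r_\iota(\sigma)$ if $j\ge3$. It equals $1$ on every $\rho_1\psi_1\oplus\rho_2\psi_2$, since the $\psi_i$ are trivial on $J$. We obtain $s_0$ by multiplying this polynomial by the idempotent of $\fs$ and clearing denominators.
\end{proof}

\section{Analysis of some Ext groups}

From now on $n\ge2$ unless we say otherwise. In this section we fix an integral discrete series $\delta$, the complex $C=C_a$, a place $\fl\mid\ell$, and a test element $s$. All levels $K$ are small and hyperspecial above $\ell$. Put
\[
X_K=G(F^+)\backslash\bigl(\mathcal M_a\times G(\bA_{F^+}^{\infty,v_0})/K\bigr).
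\]

\begin{theorem}\label{thm_unif}
There is a division algebra over $F$ of degree $n$, ramified exactly at $w_0$ and $w_0^c$, with an involution of the second kind whose unitary group $G'$ has the following properties. It has signature $(1,n-1)$ at one real place, and is compact at the others. We have $G'(\bA_{F^+}^{\infty,v_0})\cong G(\bA_{F^+}^{\infty,v_0})$. The tower $(X_K)_K$ is equivariantly isomorphic to the analytification of the tower of Shimura varieties for $G'$ with principal level $a$ at $v_0$.
\end{theorem}
This is Varshavsky's First Main Theorem \cite{Var}; compare \cite[Theorem 6.50]{RZ}. It is stated there for similitude groups. The towers for the unitary groups are obtained on both sides by taking the $G'(\bA_{F^+}^\infty)$-orbit of a connected component.

The space $X_K$ is a finite union of quotients $\Gamma\backslash\mathcal M_a$, where the $\Gamma\subset\sG$ are torsion-free, discrete and cocompact. The module $\cA(K,W)$ is the corresponding sum of the modules $\operatorname{Ind}_\Gamma^\sG W$. For finite $W$, Poincar\'e duality on $\mathcal M_a$ and Frobenius reciprocity therefore give a Hecke-equivariant isomorphism
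\begin{equation}\label{eqn_unif}
H^i(X_K,W)\cong\Ext^i_\sG(C,\cA(K,W)).
\end{equation}
See \cite[Appendix B]{Dat06} and \cite[\S5]{Tho22}.

\begin{proposition}\label{prop_vanishing}
There is an integer $N_\ell\ge1$, depending only on $n$ and $\ell$, with the following property. Let $W$ be a finite smooth $\cO[K]$-module on which the $\ell$-adic factors of $K$ act trivially. Then $(N_\ell\Delta)^{n-1}$ kills $H^i(X_K,W)$ for all $i\ne n-1$.
\end{proposition}
\begin{proof}
The Hecke operator $\Delta$ is its own transpose, so by Poincar\'e duality we may assume $i<n-1$. We will show that $N_\ell\Delta$ kills these groups when $W$ is constant and $K$ is sufficiently small away from $\ell$. The general case then follows from the Hochschild--Serre spectral sequence, which has at most $n-1$ terms in total degree $i$.

By Theorem \ref{thm_unif}, $X_K$ is now a Hecke-stable union of components of a PEL Shimura variety with hyperspecial level at $\ell$. Choose an embedding $\overline\bQ\to\overline\bQ_\ell$ under which the indefinite real place induces the place below $\fl$. Let $\cX$ be Kottwitz's smooth projective model over $W(\overline{\mathbf F}_\ell)$ \cite[\S5]{Kot}, with special fibre $\overline\cX$. By smooth and proper base change, it suffices to treat $H^i(\overline\cX,W)$.

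Since $\ell$ splits completely, the $\ell$-divisible group of the universal abelian scheme is determined by groups of height $n$, one for each $\ell$-adic place of $F^+$. Up to duality all of them are \'etale, except for one group $\mathcal G$ of dimension $1$, at the place below $\fl$. Let $Y\subset\overline\cX$ be the closed locus where the connected part of $\mathcal G$ has height at least $2$. Its complement is the non-vanishing locus of the Hasse invariant, so it is smooth and affine of dimension $n-1$. Hence $H^i(\overline\cX,W)\to H^i(Y,W)$ is injective.

Put $\Lambda_0=\bZ_\ell^n$. Up to an invertible central operator, $\Delta$ is a $\GL_n(\bZ_\ell)$-invariant sum $\sum a_\Lambda[\Lambda]$ of lattices $\Lambda_0\subset\Lambda\subset\ell^{-b}\Lambda_0$, with $a_\Lambda\in\bZ[1/\ell]$. Let $\phi:\cX_b\to\cX$ classify Drinfeld structures of level $\ell^b$ on $\mathcal G$, as in \cite[\S III.4]{HT}. It is finite flat of degree $N_\ell:=|\GL_n(\bZ/\ell^b)|$. Dividing $\mathcal G$ by the subgroup scheme defined by $\Lambda/\Lambda_0$ gives a map $\phi_\Lambda:\cX_b\to\cX$. Up to the same central operator,
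\[
N_\ell\Delta=\tr_\phi\circ\sum_\Lambda a_\Lambda\phi_\Lambda^*.
\]
The trace commutes with base change to $Y$. It therefore suffices to show that $\sum a_\Lambda\phi_\Lambda^*:H^i(\overline\cX,W)\to H^i(Y_b,W)$ is zero, where $Y_b=\phi^{-1}(Y)$.

Let $z$ be a closed point of $Y_b$, with connected height $h\ge2$. The kernel of the Drinfeld structure at $z$ is a direct summand of rank $h$. Lift it to a subspace $V^0\subset\bQ_\ell^n$. A finite connected subgroup of $\mathcal G_z$ is determined by its order, because $\mathcal G_z$ has dimension $1$. So $\phi_\Lambda(z)$ depends only on $[\Lambda:\Lambda_0]$ and on the image of $\Lambda$ in $\bQ_\ell^n/V^0$.

The sums of the $a_\Lambda$ over the lattices with given invariants are the coefficients of the image of $\Delta$ under the maps of spherical Hecke algebras
\[
\mathcal H(\GL_n)\to\mathcal H(\GL_h)\otimes\mathcal H(\GL_{n-h})\to\mathcal H(\GL_1)\otimes\mathcal H(\GL_{n-h}).
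\]
Here the first map is the unnormalised constant term, and the second is pushforward along $\det$. The target is reduced. Its characters pull back to Satake parameters which contain the parameter of a character of $\GL_h$, and so contain two entries with ratio $\ell$. Hence the image of $\Delta$ is zero, and $\sum a_\Lambda[\phi_\Lambda(z)]=0$ as a zero-cycle.

Let $\Gamma\subset Y_b\times\overline\cX$ be the union of the graphs of the $\phi_\Lambda$. It is finite over $Y_b$. Our map is the pullback to $\Gamma$, followed by the map of sheaves $\mathrm{pr}_{1*}W\to W$ given by the sum of the restrictions to the graphs, weighted by the $a_\Lambda$. We have just shown that this map of sheaves is zero on stalks.
\end{proof}

Fix a finitely generated ideal $\n\subset\fZ$ whose image generates $\n_\delta\subset\fZ_\fs$. Call $\sigma$ \emph{$\delta$-new} if it is tempered and $\sigma_{w_0}\cong\delta\ur(x)$ with $x\equiv1$. Its base change is then cuspidal, and we call that $\delta$-new as well.

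A \emph{datum of depth $N$} consists of the following:
\begin{itemize}
\item a level $K$ and a lattice $W$;
\item a commutative $\bT$-algebra $\bT'$ acting on $\cA(K,W)$, generated over $\bT$ by Hecke operators away from $v_0$;
\item an $\cO$-algebra map $y:\bT'\to\cO/\varpi^N$ whose restriction to $\fZ$ is the reduction of the character of $\delta$.
\end{itemize}
We write $\m$ for the maximal ideal containing $\ker y$. The datum \emph{raises the level} if a $\delta$-new $\sigma$ contributes to $\cA(K,W)_\m$. In that case the residual representation of $\sigma$ is determined by $y\bmod\varpi$.

\begin{theorem}\label{thm_uniform}
There are integers $b,k$, depending only on the objects fixed above, with the following property. For any datum which does not raise the level, there is $\theta\in\bT'$ such that $y(\theta)$ is $\varpi^b$ times a unit, and $(\varpi s\theta)^k$ kills $\cB(K,W)^U[\n]$.
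\end{theorem}
\begin{proof}
\emph{Step 1: construction of $\theta$.} Let $\omega\in\fZ$ be the action of $\varpi_L$, and let $z\in\fZ_\fs$ be $\sum X_i$. Rescale both to take the value $1$ on $\delta$. On $\delta\ur(x)$ they then take the values $x^n$ and $x^f$. Write $n/f=p^jh$ with $p\nmid h$. Choose $b$ such that $\varpi^bz^i$ comes from $\fZ$ for all $i\le n$.

Choose $\theta_0\in\bT'-\m$ acting on $\cA(K,W)^U$ as the projection to the localisation at $\m$. On that localisation $\omega-1$ is topologically nilpotent. So the binomial series gives an element $\omega_1\in1+(\omega-1)\cO[\omega]$ with $\omega_1^h=\omega$ there. Put
\[
\theta=\theta_0\sum_{i=0}^{h-1}\varpi^bz^{ip^j}\omega_1^{h-1-i}.
\]
Then $y(\theta)=\varpi^bh\,y(\theta_0)$.

We claim that $s\theta$ kills the $\sigma$-part of $\cA(K,W)\otimes\Qp$ whenever $\sigma_{w_0}\cong\delta\ur(x)$ for some $x$. We may assume that $\sigma$ is tempered and contributes at $\m$. It is not $\delta$-new, so $x^f\not\equiv1$. Then $x^{fp^j}$ and $\omega_1(\sigma)$ are distinct $h$-th roots of $x^n$, and the sum vanishes.

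\emph{Step 2: a uniform annihilator.} Put $\xi=\varpi s\theta$ and $\mathcal E^i(W')=\Ext^i_\sG(C,\cA(K,W'))$. By Step 1 and the definition of $s$, the operator $\xi$ on $\cA(K,W)\otimes\Qp$ factors through a sum of generic representations of $\sG$ which are not discrete series. By \eqref{eqn_C2}, $\xi$ kills $\mathcal E^*(W[1/p])$.

For $i\ne n-1$, the element $(N_\ell\Delta)^{n-1}$ kills every $\mathcal E^i(W/\varpi^j)$, by \eqref{eqn_unif} and Proposition \ref{prop_vanishing}. By Theorem \ref{thm_tower}(1) we may pass to both limits, so it also kills $\mathcal E^i(W)$ and $\mathcal E^i(W\otimes E/\cO)$. In the middle degree we have the exact sequence
\[
\mathcal E^{n-1}(W[1/p])\to\mathcal E^{n-1}(W\otimes E/\cO)\to\mathcal E^n(W).
\]
So a power of $\xi$, with exponent independent of the datum, kills $\Ext^*_\sG(C,\cB(K,W))$.

\emph{Step 3: conclusion.} Suppose that no $k$ works. Then for each $j\ge1$ there is a datum, with module $\cB_j$ and element $\xi_j$, and a vector $\varphi_j\in\cB_j^U[\n]$ such that $\xi_j^j\varphi_j\ne0$. Let $H$ be obtained from the smooth vectors in $\prod_j\cB_j$ by inverting the operator $(\xi_j)_j$. It is a smooth $E[\sG]$-module, and $(\varphi_j)_j$ has non-zero image in $H[\n]$.

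By Theorem \ref{thm_tower}(1), $\Ext^*_\sG(C,-)$ commutes with this product and this localisation. So $\Ext_\sG^*(C,H)=0$ by Step 2. If $\eta\in\cI$ has integral coefficients, then $s\eta$ kills every $\cA(K,W)$, and hence every $\cB_j$ (after a finite extension of scalars). So $\cI$ kills $H\otimes\Qp$. Now \eqref{eqn_C1} and Proposition \ref{prop_local} give $H[\n]=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor_criterion}
Fix $a_0\in\cO-\{0\}$ and $B\ge1$. A datum of sufficiently large depth $N$ with $y(s)=a_0$ raises the level in each of the following cases.
\begin{enumerate}
\item $\cB(K,W)^U$ contains a $y$-eigenvector of exact order $\varpi^N$.
\item $y$ factors through the image $R$ of $\bT'$ in $\End(S)$, where $S=\cA(K,W)^U_\m$, and $S^*=\Hom(S,\cO)$ is generated over $R$ by $B$ elements.
\end{enumerate}
\end{corollary}
\begin{proof}
If the datum does not raise the level, then every $y$-eigenvector in $\cB(K,W)^U$ is killed by $(\varpi^{b+1}a_0)^k$. This gives (1).

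For (2) we use Fitting ideals, as in \cite[\S6]{Tho22}. The $R$-module $S^*$ is faithful, so its Fitting ideal is zero. The same then holds for the $\cO/\varpi^N$-module $S^*\otimes_{R,y}\cO/\varpi^N$. This module therefore has length at least $N$, and it has $B$ generators. Its Pontryagin dual contains a $y$-eigenvector of order at least $\varpi^{\lceil N/B\rceil}$.
\end{proof}

\section{Raising the level}

In this section $\sigma$ is an automorphic representation of $G(\bA_{F^+})$ of weight $\lambda$, with base change $\pi$. We fix a small level $K$ with $\sigma^K\ne0$, and a lattice $W\subset V_\lambda$. We assume that $\delta$ is a discrete series subquotient of $\pi_{1,w_0}\ur(\alpha)\times\pi_{2,w_0}$, where $\alpha\equiv1$. Note that $\alpha\neq1$, since $\pi_{w_0}$ is irreducibly induced. By a \emph{solution} we mean a $\delta$-new representation of weight $\lambda$ with residual representation $\rhobar$.

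We first twist by characters ramified at $p$.

\begin{proposition}\label{prop_hida}
Let $\Sigma$ be a set of $p$-adic places of $F^+$ which split in $F$, and choose a place $w$ above each. Assume one of the following.
\begin{enumerate}
\item $\Sigma$ consists of all the $p$-adic places, and $\pi$ is $\iota$-ordinary.
\item $\Sigma$ has one element. At each embedding inducing $w$, every Hodge--Tate weight of $\rho_1$ is less than every Hodge--Tate weight of $\rho_2$.
\end{enumerate}
Then there is a solution with $K^\Sigma$-fixed vectors. In case (1), it can be taken to be $\iota$-ordinary.
\end{proposition}
\begin{proof}
Consider the group $\Gamma=T(F^+)\backslash T(\bA^\infty_{F^+})/\prod_{v\notin\Sigma}T^c_v$. It contains a finitely generated $\bZ_p$-module with finite index. The class of $\varpi_L$ in $\Gamma$ has infinite order, since an element of $T(F^+)$ whose component at $w$ is $1$ is trivial. So there is a homomorphism $\kappa:\Gamma\to\bZ_p$ with $\kappa(\Frob_{w_0})=p^{c_0}$ for some $c_0$. Choose $\beta\equiv1$ with $\beta^{p^{c_0}}=\alpha$. Apply Lemma \ref{lem_test} to $\psi=\beta^\kappa$, choosing $\ell$ so that $K$ is hyperspecial above it.

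In case (1), let $P=MN_P$ be the Borel subgroup, and let $\eta_w=\diag(\varpi_w^{n-1},\dots,\varpi_w,1)$. In case (2), let $P$ be the standard parabolic of type $(n_1,n_2)$, and let $\eta_w=\diag(\varpi_w1_{n_1},1_{n_2})$. Let $\mathcal U_w$ be the Hecke operator of $\eta_w$, divided by the value at $\eta_w$ of the lowest weight of $V_\lambda$. It is integral when $W$ is the standard lattice at $w$ \cite[\S2]{Ger}, as we may assume.

In both cases $r_P(\pi_w)$ has an irreducible subquotient $\tau_w$ on which $\mathcal U_w$ acts by a unit. In case (1) this is the definition of ordinarity. In case (2) take $\tau_w=\pi_{1,w}\otimes\pi_{2,w}$. The unnormalised eigenvalue is $q_w^{n_1n_2/2}\omega_{\pi_1}(\varpi_w)$. The Hodge--Tate weights of $\rho_1$ at an embedding $\jmath$ inducing $w$ are $\lambda_{\jmath,n+1-i}+i-1$, for $1\le i\le n_1$. Local-global compatibility for the character $\det\rho_1$ then shows that this eigenvalue has the same valuation as $\prod_\jmath\jmath(\varpi_w)^{\lambda_{\jmath,n_2+1}+\dots+\lambda_{\jmath,n}}$, as required.

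By the geometric lemma, there is a product $d_w:M\to F_w^\times$ of determinants of blocks with the following property. For every smooth character $\chi$, the twist $\tau_w\otimes(\chi\circ d_w)$ is a subquotient of $r_P(\pi_{1,w}\chi\times\pi_{2,w})$.

For $j\ge i\ge1$, let $K_w(i,j)\subset\GL_n(\cO_{F_w})$ consist of the matrices which lie in $N_P$ modulo $\varpi_w^i$ and in $P$ modulo $\varpi_w^j$. Put $K(i,j)=K^\Sigma\prod_wK_w(i,j)$. Let $K'(i,j)$ be the subgroup on which each $d_w$ is $1$ modulo $\varpi_w^j$. The quotient $D=K(i,j)/K'(i,j)$ is an abelian $p$-group. Fix $i$ so large that $K(i,i)$ is small and each $\tau_w$ has vectors fixed by $M\cap K_w(i,i)$.

Given $N$, choose $N'$ with $\beta^{p^{N'}}\equiv1\bmod\varpi^N$. Then choose $j$ so that $\kappa\bmod p^{N'}$ is trivial on each $1+\varpi_w^j\cO_{F_w}$. At level $K'(i,j)$, let $\bT'$ be generated by $\bT$, the $\mathcal U_w$, and $D$. Write $[\kappa]$ for $\kappa$ viewed as a character with values in $\cO[\bZ/p^{N'}]^\times$. Extend $e_{[\kappa],1}$ to a map $e$ on $\bT'$, by using the eigenvalues on the representations $\tau_w\otimes([\kappa]\circ d_w)$.

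At a level with an Iwahori decomposition, the invariants of a representation surject onto those of its Jacquet module. So for each character $\psi$ of $\bZ/p^{N'}$, the system $\psi\circ e$ occurs in $\sigma(\psi\kappa,1)$. Let $y$ be the specialisation of $e$ at $[1]\mapsto\beta\bmod\varpi^N$. This defines a datum of depth $N$, with $y(s)$ independent of $N$. All the systems $\psi\circ e$ are congruent to $y$, so $y$ factors through the action on $S=\cA(K'(i,j),W)^U_\m$.

It remains to bound the number of generators of $S^*$. This number is at most $\dim(S/\varpi)^D$. The space $(S/\varpi)^D$ lies in $\cA(K(i,j),W/\varpi)^U$, and each $\mathcal U_w$ is bijective on it. At all our levels, $\mathcal U_w$ is given by the same coset representatives. For $j>i$ it carries $K_w(i,j)$-invariants to $K_w(i,j-1)$-invariants, as in \cite[Lemma 2.19]{Ger}. So $(S/\varpi)^D$ lies in $\cA(K(i,i),W/\varpi)^U$, which does not depend on $N$.

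Now apply Corollary \ref{cor_criterion}(2). Since $\mathcal U_w\notin\m$, the solution is ordinary in case (1).
\end{proof}

To keep the level at $p$, we twist by tamely ramified characters instead.

\begin{lemma}\label{lem_kummer}
Let $g\in G_{F(\zeta_p)}$, and let $\Sigma\ni v_0$ be a finite set of finite places of $F^+$. There is $c_0\geq0$ such that, for every cyclic $p$-group $D=\langle\gamma\rangle\neq 1$, there are a split place $v_1=w_1w_1^c\notin\Sigma$ and an anticyclotomic homomorphism $\kappa:G_F\to D$ with the following properties.
\begin{enumerate}
\item $q_{w_1}\equiv1\bmod|D|$. For some $j$, each $\rhobar_i(\Frob_{w_1})$ is conjugate to $\rhobar_i(g)^{-p^j}$.
\item $\kappa$ is unramified outside $v_1$, and $\kappa(I_{w_1})=D$. It is trivial at the non-split places and at the places of $\Sigma-\{v_0\}$.
\item $\kappa(\Frob_{w_0})=\gamma^{p^{c_0}}$.
\end{enumerate}
\end{lemma}
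\begin{proof}
Put $T_\Sigma=\prod_{v\in\Sigma}T(F_v^+)\prod_{v\notin\Sigma}T_v^c$. Enlarge $\Sigma$ so that $T(\bA_{F^+}^\infty)=T(F^+)T_\Sigma$. The group $\Lambda=T(F^+)\cap T_\Sigma\subset F^\times$ is finitely generated. Let $F'$ be generated over $F$ by all the $|D|$-th roots of elements of $\Lambda$.

Choose $t\in I_{w_0}\cap\ker\rhobar$ with non-zero image in $\bZ_p(1)$, say $p^{c_0}$ times a generator. Use this generator to identify $\mu_{|D|}$ with $D$. Then $t$ multiplies the $|D|$-th roots of $x\in\Lambda$ by $\gamma^{p^{c_0}\ord_{w_0}x}$.

The extension $F'/F(\zeta_p)$ has $p$-power degree, so some $g^{p^j}$ acts trivially on $F'$. Choose a split place $w_1$ outside $\Sigma$ whose arithmetic Frobenius on $F'F(\rhobar)$ is $g^{p^j}t$. Then (1) holds. The power residue symbol is a surjection $\cO_{F_{w_1}}^\times\to D$, and it sends $x\in\Lambda$ to $\gamma^{p^{c_0}\ord_{w_0}x}$.

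Define $\kappa$ on $T_\Sigma$ to be $\gamma^{p^{c_0}\ord_{w_0}}$ at $v_0$, the inverse of the residue symbol at $v_1$, and trivial elsewhere. It kills $\Lambda$, so it defines the required homomorphism.
\end{proof}

We use this lemma in the following way. Fix $g$, and coprime integers $a_1\ne a_2$. Choose $s$ by Lemma \ref{lem_test}, with $\psi=1$ and with $K$ hyperspecial above $\ell$. Let $\Sigma$ contain $v_0$, the places above $p\ell$, those where $K$ is not hyperspecial, and any others we wish to avoid. Choose $\beta\equiv1$ with $\beta^{p^{c_0}(a_1-a_2)}=\alpha$. Replace $\delta$ by $\delta\ur(\beta^{p^{c_0}a_2})$; this does not change the meaning of ``$\delta$-new''.

Given $N$, take $D$ so large that $\beta^{|D|}\equiv1\bmod\varpi^N$, and take $w_1$ and $\kappa$ from the lemma. Let $K_0\subset K$ be the subgroup which is parahoric of type $(n_1,n_2)$ at $w_1$. Let $K_1$ be the kernel of the surjection $\kappa(\det_1^{a_1}\det_2^{a_2}):K_0\to D$, where $\det_i$ is the determinant of the $i$-th block modulo $\varpi_{w_1}$. Then $\bT[D]$ acts on $\cA(K_1,W)$.

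Let $e:\bT[D]\to\cO[D]$ be the $\cO[D]$-linear extension of $e_{\kappa^{a_1},\kappa^{a_2}}$. For a character $\psi$ of $D$, the system $\psi\circ e$ occurs in $\sigma_\psi=\sigma((\psi\kappa)^{a_1},(\psi\kappa)^{a_2})$. Let $y$ be the specialisation of $e$ at $\gamma\mapsto\beta\bmod\varpi^N$. This is a datum of depth $N$. Since $\kappa$ is trivial above $\ell$, we have $y(s)=s(\sigma)$, which is non-zero and independent of $N$.

We need two standard facts about an irreducible representation $\tau$ of $\GL_n(F_{w_1})$. Let $P=MN_P$ be the parabolic of type $(n_1,n_2)$.
\begin{itemize}
\item[(J1)] The map $\tau^{K_{1,v_1}}\to r_P(\tau)^{K_{1,v_1}\cap M}$ is bijective. It is compatible with $D$ and, up to the modulus character, with the Hecke operators of positive elements of $M$ (cf.\ \cite[\S7]{BK}).
\item[(J2)] Let $\tau_1\otimes\tau_2$ be an irreducible subquotient of $r_P(\tau)$. Suppose that no member of the supercuspidal support of $\tau_1$ differs from a member of that of $\tau_2$ by an integer power of $\nu$. Then $\tau\cong\tau_1\times\tau_2$. Moreover $\tau_1\otimes\tau_2$ occurs once in $r_P(\tau)$, and no other constituent has the same support \cite{Zel}.
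\end{itemize}

\begin{proposition}\label{prop_TW}
Suppose that $\rhobar_1(g),\rhobar_2(g)$ have no common eigenvalue for some $g\in G_{F(\zeta_p)}$. Then there is a solution with $K^{v_1}$-fixed vectors, for some $v_1$ outside any given finite set.

Suppose also that every automorphic representation of weight $\lambda$ with residual representation $\rhobar$ is tempered. Then one of them has $K$-fixed vectors and is an unramified twist of $\delta$ at $w_0$.
\end{proposition}
\begin{proof}
Take $(a_1,a_2)=(1,0)$. For $1\le i\le n$, let $V_i$ be the Hecke operator of $\diag(\varpi_{w_1}1_i,1_{n-i})$ at level $K_1$. Let $\bT'$ be generated by $\bT[D]$ and the $V_i$. It is commutative by (J1). On a constituent $\tau_1\otimes\tau_2$ with both factors unramified, the eigenvalues of the $V_i$ determine the two sets of Satake parameters, compatibly with reduction modulo $p$.

Extend $e$, and hence $y$, to $\bT'$ by using the constituent $\pi_{1,w_1}\kappa\otimes\pi_{2,w_1}$. Explicitly, $e(V_i)$ is $\kappa(\varpi_{w_1})^{\min(i,n_1)}$ times the eigenvalue of $V_i$ on $\pi_{1,w_1}\otimes\pi_{2,w_1}$. Each $\psi\circ e$ occurs in $\sigma_\psi$, so $y$ factors through the action on $S=\cA(K_1,W)^U_\m$. The module $S$ is free over $\cO[D]$, so $S^*$ is generated by $\operatorname{rank}_\cO S^D$ elements.

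Suppose that $\sigma'$ contributes to $S^D$. By (J1), each contribution comes from an unramified constituent $\tau_1\otimes\tau_2$ of $r_P(\sigma'_{w_1})$, where the Satake parameters of $\tau_i$ are congruent to those of $\pi_{i,w_1}$. These two sets of parameters are disjoint modulo $p$, and $q_{w_1}\equiv1\bmod p$. By (J2), $\sigma'_{w_1}$ is unramified, and it contributes a single line. So $\operatorname{rank}S^D\le\operatorname{rank}\cA(K,W)^U$. Corollary \ref{cor_criterion}(2) now gives the first statement.

Under the extra hypothesis, $A=\cA(K_1,W)_\m$ and $A^D$ are good. Proposition \ref{prop_EP}(2) gives $\mu(\delta,A^D)>0$. We have just seen that the representations counted here are unramified at $w_1$.
\end{proof}

Without the element $g$, we have no bound for the number of generators of $S^*$. The next argument does not need one.

\begin{proposition}\label{prop_trace}
Suppose that there are a finite non-split place $v$ and a $K_v$-biinvariant function $h_v\in C_c^\infty(G(F_v^+))$ with the following properties.
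\begin{enumerate}
\item The sum of the traces of $h_v$ over any tempered packet is zero.
\item The sum of its traces over those members $\tau$ of the packet of $\sigma_v$ with $\langle\cdot,\tau\rangle=\langle\cdot,\sigma_v\rangle$ is non-zero.
\end{enumerate}
Then there is a solution with $K^{v_1}$-fixed vectors, for some $v_1$ outside any given finite set.
\end{proposition}
\begin{proof}
At each other finite non-split place $v'$, choose a $K_{v'}$-biinvariant function $h_{v'}$ with trace $1$ on $\sigma_{v'}$ and trace $0$ on the rest of its packet. For almost all $v'$ we take the unit element. Let $h$ be a non-zero multiple of the product of all these operators, chosen to preserve the integral structures at all the levels $K_1$. By (2) and Theorem \ref{thm_class}(2), the trace $h(\pi)$ of $h$ on the part of $\cA(K,W)^U\otimes\Qp$ with base change $\pi$ is non-zero.

Take $g=1$ and $(a_1,a_2)=(n_2,-n_1)/\gcd(n_1,n_2)$. Put $\bT'=\bT[D]$ and $S=\cA(K_1,W)^U$. Suppose that for every $N$ the resulting datum fails to raise the level. We say that an element $t\in\bT'$, depending on $N$, is \emph{bounded} if $y(t)$ divides a power of $\varpi$ which does not depend on $N$.

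\emph{Step 1: an integral operator with a pole at $y$.} Since $n_1a_1+n_2a_2=0$, the group $K_1$ has the same intersection with the centre as $K$. So the eigenvalues of $\varpi_L$ on $S$ lie in a finite set which does not depend on $N$. Let $s_1\in\fZ$ be a polynomial in $\varpi_L$ which is non-zero on $\delta$ and vanishes at all the other values in this set.

Let $\mathcal Y\subset\operatorname{Spec}\fZ_\fs$ be the reduced locus of products of at most two discrete series on which $\varpi_L$ acts as it does on $\delta$. It has dimension one. Any element of $\fZ$ which vanishes on $\mathcal Y$ kills $ss_1S$. Choose $u\in\n$ with finitely many zeros on $\mathcal Y$. Then there are $j\ge1$ and $s_2\in\fZ$, with $s_2(\delta)\ne0$, such that $s_2\n^j\subset u\fZ$ modulo elements vanishing on $\mathcal Y$. None of these choices depends on $N$.

Take $\theta$ and $k$ from Theorem \ref{thm_uniform}, and put $\eta=(\varpi s\theta)^{kj}ss_1s_2$. This element is bounded. If $\varphi\in S\otimes E/\cO$ is killed by $u$, then $ss_1s_2\varphi$ is killed by $\n^j$. Applying Theorem \ref{thm_uniform} $j$ times gives $\eta\varphi=0$. In other words,
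\begin{equation}\label{eqn_div}
x\in S[1/p],\ ux\in S\ \Longrightarrow\ \eta x\in S.
\end{equation}
In particular $\eta$ vanishes on the kernel of the semisimple operator $u$ on $S[1/p]$. Let $u^{-1}$ denote the inverse of $u$ on its image, extended by zero on its kernel. Put $V=\eta^2u^{-1}$, so that $uV=\eta^2$. For $x\in S$ we have $u(\eta u^{-1}x)=\eta x\in S$. So $Vx\in S$ by \eqref{eqn_div}.

\emph{Step 2: isolating the twists of $\pi$ among the non-cuspidal parameters.} Choose $\tau\in I_{w_1}$ with $\kappa(\tau)=\gamma$. In the group ring $\cO[D][G_F]$, put
\[
\varepsilon=\gamma^{a_1}-\gamma^{a_2},\qquad P_1=\tau-\gamma^{a_2},\qquad P_2=\gamma^{a_1}-\tau.
\]
The element $\varepsilon$ is bounded, because $\alpha\ne1$. Extend $g\mapsto t_{g,1}$ linearly to a map $\operatorname{Tr}:\cO[D][G_F]\to\bT'$.

Each $\rho_i$ is irreducible, since it is semisimple and is indecomposable at $w_0$. Choose elements $g_{i,1},\dots,g_{i,n_i^2}\in G_F$ whose images under $\rho_i$ form a basis of the matrix algebra. Put
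\[
d_i=\det\bigl(\operatorname{Tr}(P_ig_{i,l}P_ig_{i,l'})\bigr)_{l,l'}.
\]
Then $e(d_i)$ is the product of $\varepsilon^{2n_i^2}$, an element of $D$, and a fixed non-zero constant. So $d_i$ is bounded.

Let $\psi$ be a character of $D$. Let $\sigma'$ be a tempered representation with non-cuspidal base change which contributes to the $\psi$-eigenspace of $S\otimes\Qp$. Suppose that $\varepsilon d_1d_2$ is non-zero on this contribution. Since $\psi(\varepsilon)\ne0$, (J1) and (J2) show that
\[
\sigma'_{w_1}\cong\tau_1(\psi\kappa)^{a_1}\times\tau_2(\psi\kappa)^{a_2}
\]
with $\tau_1,\tau_2$ unramified, and that the $\psi$-eigenspace in its $K_{1,v_1}$-invariants is a line. So $r_\iota(\sigma')(\tau)$ is semisimple, with two eigenspaces of dimensions $n_1$ and $n_2$. The projections onto them are the $P_i/\varepsilon$.

Since $d_i\ne0$, the compressions of $r_\iota(\sigma')(G_F)$ to the $i$-th eigenspace span its endomorphism algebra. These compressions respect the decomposition of $r_\iota(\sigma')$ given by the cuspidal summands. So each eigenspace lies in a single summand. As there are at least two summands, the two eigenspaces are exactly the summands.

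It follows that the base change of $\sigma'$ is $\pi'_1(\psi\kappa)^{a_1}\boxplus\pi_2'(\psi\kappa)^{a_2}$, where $\pi_i'$ has rank $n_i$ and is unramified at $w_1$. Untwisting, we see that $\pi_1'\boxplus\pi_2'$ is the base change of a representation contributing to $\cA(K,W)^U$. So the pair $(\pi_1',\pi_2')$ lies in a finite set which does not depend on $N$.

For each pair in this set other than $(\pi_1,\pi_2)$, let $\rho_1',\rho_2'$ be its Galois representations. Choose $i$ and $g'\in G_F$ with $\tr\rho'_i(g')\ne\tr\rho_i(g')$. The element
\[
\operatorname{Tr}(P_ig')-\varepsilon\,\kappa(g')^{a_i}\tr\rho_i'(g')\in\bT'
\]
vanishes on all the twists of that pair. Its image under $e$ is $\varepsilon\kappa(g')^{a_i}(\tr\rho_i(g')-\tr\rho_i'(g'))$, so it is bounded. Let $t$ be the product of all these elements and $\varepsilon d_1d_2$. Then $t$ is bounded. In the $\psi$-eigenspace, it kills every tempered contribution with non-cuspidal base change, except those with the same base change as $\sigma_\psi$.

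\emph{Step 3: the trace.} The module $S$ is free over $\cO[D]$, and $tVh$ is an $\cO[D]$-linear endomorphism of it. Let $\Theta\in\cO[D]$ be its trace. For each $\psi$, the number $\psi(\Theta)$ is the trace on the $\psi$-eigenspace. On that space, $tV$ acts on the part with a given parameter by a scalar. We consider the parameters in turn.
\begin{itemize}
\item Non-tempered parameters are killed by $s$, and hence by $V$.
\item For a cuspidal parameter, every member of the global packet occurs exactly once. Its contribution is therefore zero, by (1).
\item If $\psi(\varepsilon)\ne0$, the parameter of $\sigma_\psi$ contributes $h(\pi)$ times the eigenvalue of $tV$. If $\psi(\varepsilon)=0$, then $t$ kills the whole eigenspace.
\end{itemize}
By Step 2, there are no other contributions. Since $uV=\eta^2$, we obtain the identity
\[
e(u)\,\Theta=h(\pi)\,e(t)\,e(\eta)^2
\]
in $\cO[D]$, because it holds at every $\psi$. Specialise at $\gamma\mapsto\beta\bmod\varpi^N$. The left side vanishes, since $u\in\n$. The right side divides a fixed power of $\varpi$. This is a contradiction for large $N$.
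\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Case (3) is Proposition \ref{prop_hida}(1). Case (2) is Proposition \ref{prop_TW}, together with Theorem \ref{thm_class}(1).

In case (1), choose an inert place $v$ outside the given set at which $K_v$ is hyperspecial. Let $K'_v$ be a hyperspecial subgroup in the other conjugacy class. Let $h_v$ be the idempotent of $K_v$ minus the idempotent of $K_v'$. By Theorem \ref{thm_class}(4), $h_v$ satisfies condition (1) of Proposition \ref{prop_trace}. Since the $n_i$ are odd, the two spherical members of the packet of $\sigma_v$ have different characters. So condition (2) also holds. Apply that proposition with $K_v$ replaced by $K_v\cap K_v'$, and take $Q=\{v,v_1\}$.
\end{proof}

\section{Application to arbitrary discrete series}

In this section $[F^+:\bQ]$ is even. Let $\cR$ be a finite set of places of $F^+$ which contains $v_0$, the $p$-adic places, and the places ramified in $F$. We first show how to modify a cuspidal representation. Part (3) below uses a device of Scholze \cite{Sch}, with types constructed as in Beuzart-Plessis's appendix to \cite{FiS}.

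\begin{proposition}\label{prop_modify}
Let $n\ge1$, and let $\Pi$ be a RACSDC representation of $\GL_n(\bA_F)$, unramified outside $\cR$, such that $\delta=\Pi_{w_0}$ is a discrete series. Then $\Pi$ is congruent to a RACSDC representation $\Pi'$, unramified outside $\cR$, with any one of the following properties.
\begin{enumerate}
\item (For $n\ge2$.) $\Pi'$ is $\delta$-new and has any given conjugate self-dual weight.
\item $\Pi'_{w_0}$ is an unramified twist of any given discrete series $\delta'$ with $\rbar(\delta')\cong\rbar(\delta)$.
\item $\Pi'$ is $\delta$-new, and is discrete at a given non-split place $v\mid p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Descend $\Pi$ to $\sigma$ by Lemma \ref{lem_descent}. Choose a small level $K$, hyperspecial outside $\cR$, with $\sigma^K\ne0$. By Theorem \ref{thm_class}, any tempered representation with $K^p$-fixed vectors has base change unramified outside $\cR$. Part (3) is trivial if $n=1$, so we assume $n\ge2$ in (1) and (3).

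Given $N$, shrink $K$ at $p$ to a subgroup $K_N$ which acts trivially modulo $\varpi^N$ on a lattice for the weight of $\sigma$. A suitable coordinate of a primitive vector in $\sigma$ then gives an element $\varphi\in\cA(K_N,\varpi^{-N}\cO/\cO)^U$ of exact order $\varpi^N$. It has the eigenvalues of $\sigma$ under $\fZ$ and under the unramified Hecke operators.

Suppose that $W$ is a lattice such that $W\otimes E/\cO$ has a $K_N$-fixed vector of exact order $\varpi^N$. Then $\varphi$ gives a vector of the same order in $\cB(K_N,W)^U$. By the Chebotarev density theorem, it is an eigenvector for $\bT$, with the eigenvalues of $\sigma$. By Lemma \ref{lem_test} and Corollary \ref{cor_criterion}(1), if $N$ is large, then a $\delta$-new representation congruent to $\sigma$ contributes to $\cA(K_N,W)$. For (1), take $W$ of the given weight and shrink $K_N$ further.

For (3), let $\mathfrak g$ be the Lie algebra of $G(F_v^+)$, with its $\bQ_p$-valued trace form. Choose a regular elliptic element $X\in\mathfrak g$ and a $\bZ_p$-lattice $\mathfrak L$ with $\langle X,\mathfrak L\rangle=\bZ_p$. Choose $b$ such that $X+p^b\mathfrak L^*$ consists of regular elliptic elements. For $i$ large, $J=\exp(p^i\mathfrak L)$ is a subgroup of $K_{N,v}$, and the formula $\vartheta(\exp p^iY)=\langle X,Y\rangle$ defines a surjective homomorphism $J\to\bZ/p^{b+N}$.

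Let $\chi$ be a character of $\bZ/p^{b+N}$ of order greater than $p^b$. We claim that every irreducible representation containing $\chi\vartheta$ is supercuspidal. If not, Mackey's formula shows that $\chi\vartheta$ is trivial on $J\cap N_P$ for some proper parabolic subgroup $P$. Then $X\in p^b\mathfrak L^*+\operatorname{Lie}P$. This is impossible, since $\operatorname{Lie}P$ contains no regular elliptic element.

Now replace $K_{N,v}$ by $J$. Let $W$ be the $\cO$-dual of $\cO[x]/\bigl((x^{p^{b+N}}-1)/(x^{p^b}-1)\bigr)$, where $J$ acts through $x^\vartheta$. This ring has the quotient $\cO/p^N$, with trivial action. So $W$ has the property required above. Only characters $\chi$ of order greater than $p^b$ occur in it. The resulting representation is therefore supercuspidal at $v$, and (3) follows from Theorem \ref{thm_class}(3).

For (2), we may assume by (1) that the weight is regular; this is automatic if $n=1$. Every automorphic representation of that weight is tempered. So the localisation of $\cA(K,W)$ at the maximal ideal of $\sigma$ in $\bT$ is good, and we apply Proposition \ref{prop_EP}(1).
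\end{proof}

There is a conjugate self-dual Hecke character $\chi_0$ of $F$, unramified outside $\cR-\{v_0\}$, such that $\chi_0|\cdot|^{1/2}$ is algebraic. One of $\pi_i$ and $\pi_i\chi_0$ is RACSDC. So we can apply Proposition \ref{prop_modify} to each $\pi_i$, twisting by $\chi_0$ and back if necessary.

\begin{proof}[Proof of Theorem \ref{thmA}]
We change $\pi_1$ and $\pi_2$ several times. Each change preserves $\rhobar_1$ and $\rhobar_2$, and introduces no ramification outside $\cR$.

If $\pi_{1,w_0},\pi_{2,w_0}$ are not linked modulo $p$, then both or neither is periodic. In that case Lemma \ref{lem_link} and Proposition \ref{prop_modify}(2) allow us to make them linked. The remaining changes only twist the $\pi_{i,w_0}$ by unramified characters with trivial reduction, so they preserve this property.

Choose a $p$-adic place $v$ of $F^+$, split in $F$ if possible. If $v$ is non-split, use Proposition \ref{prop_modify}(3) to make each $\pi_i$ discrete at $v$, up to the twist by $\chi_0$.

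Choose a CM type $\Phi$. If $v=ww^c$ is split, we require $\Phi$ to contain all the embeddings which induce $w$ through $\iota$. There is a character of $T(F^+)\backslash T(\bA_{F^+})$ which is the same non-zero power of the standard character at each embedding in $\Phi$. A suitable power of it is everywhere unramified and has trivial residual character. Twist $\pi_1$ by a further large power, of the appropriate sign. Then, at each embedding in $\Phi$, all the Hodge--Tate weights of $\rho_1$ lie below those of $\rho_2$. In particular $\pi_1\boxplus\pi_2$ is again regular algebraic.

Suppose that $v$ is split. Descend $\pi$ by Lemma \ref{lem_descent}(3), and apply Proposition \ref{prop_hida}(2).

Suppose that $v$ is non-split. There is an anticyclotomic $\bZ_p$-extension of $F$ ramified only at $v$. Only finitely many twists of $\pi_{1,v}$ have a parameter which shares a constituent with that of $\pi_{2,v}$. So after twisting $\pi_1$ by a finite order character of this extension, $\pi$ is discrete at $v$. Descend it to $\sigma$ by Lemma \ref{lem_descent}(2). By Theorem \ref{thm_class}(3), the packet of $\sigma_v$ has a member $\sigma_v^-$ with a different character. Let $h_v$ be a pseudo-coefficient of $\sigma_v$ minus a pseudo-coefficient of $\sigma^-_v$. It satisfies the conditions of Proposition \ref{prop_trace} once $K_v$ is small enough, and we apply that proposition.

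In both cases we obtain a RACSDC representation $\Pi'$ with residual representation $\rhobar$, such that $\Pi'_{w_0}$ is a discrete series. It is unramified outside $\cR$ in the first case, and outside $\cR\cup\{v_1\}$ in the second. By \eqref{eqn_nec} and local-global compatibility, $\rbar(\Pi'_{w_0})\cong\rbar(\delta)$. Proposition \ref{prop_modify}(2) changes the component at $w_0$ to an unramified twist of $\delta$. Proposition \ref{prop_modify}(1) then restores the original weight.
\end{proof}

\begin{remark}\label{rmk_counter}
The linking hypothesis in Theorem \ref{thmA} cannot be dropped. Suppose that $q=q_{w_0}$ has order $3$ modulo $p$, and that $(n_1,n_2)=(3,1)$. Let $\pi_{1,w_0}$ be an unramified twist of $\St_3$. Suppose that $\rhobar_1$ is irreducible, and that a tame generator $t\in I_{w_0}$ acts on it with a single Jordan block. This holds for $p=7$ and $q=11$, over a suitable $F$, if $\pi_1$ is a twist of the symmetric square of an elliptic curve of conductor $11$.

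Let $x,qx,q^2x$ be the eigenvalues of $\phi=\Frob_{w_0}$ on $\rhobar_1$. Choose the character $\pi_2$ to be unramified at $w_0$, with $\rhobar_2(\phi)=qx$. Then \eqref{eqn_nec} holds for an unramified twist of $\St_4$.

If $\Pi$ existed, the eigenvalues of $\phi$ on $r_\iota(\Pi)$ would be $x',qx',q^2x',q^3x'$, where $x'$ reduces to $qx$. The element $(t-1)^2(\phi-q^2x')(\phi-q^3x')$ would act as zero. So $(t-1)^2(\phi-x)(\phi-qx)$ would kill $\rhobar_1$, which is a subquotient of the reduction of any stable lattice. But it does not kill the $q^2x$-eigenline of $\rhobar_1$.
\end{remark}

\end{document}
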